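\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ab}[1]{\vert #1\vert}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[teo]{Definition}

\begin{document}
\title[On tensor powers and extremizing sequences for the cone]
{On tensor powers and the convergence of extremizing sequences for the cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quilodr\'an proved that nonnegative extremizing sequences for the $L^2$ to $L^6$ adjoint
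restriction inequality on the cone in $\R^3$ are precompact, and in fact convergent, modulo
dilations and Lorentz transformations. We give a short, self-contained proof based on Plancherel's
theorem and on the factorization of a rotation into plane rotations. It uses no refined Strichartz
estimate, no weak limits and no classification of extremizers. It also covers complex-valued
sequences and gives a rate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the behavior of functions that almost attain the best constant in the
adjoint restriction inequality on the cone in $\R^3$. Our aim is a simpler proof of the main
theorem of \cite{Qu}.

Let $\Gamma^2=\{(y,\ab{y}):y\in\R^2\}$, with the measure $d\sigma=\ab{y}^{-1}dy$. For
$f\in L^1\cap L^2(\Gamma^2,\sigma)$ put
\[Tf(x)=\int_{\Gamma^2}e^{ix\cdot\xi}f(\xi)\,d\sigma(\xi),\qquad x\in\R^3.\]
Strichartz \cite{Str} showed that $T$ extends to $L^2(\Gamma^2)$, with
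\begin{equation}\label{restriction}
\nm{Tf}_{L^6(\R^3)}\leq\mathbf C\nm{f}_{L^2(\Gamma^2)}.
\end{equation}
Here $\mathbf C$ stands for the smallest admissible constant. Its value, $(2\pi)^{5/6}$, and the
functions attaining it are known from the work of Foschi \cite{Fo} and Carneiro \cite{Ca}. We will
recover both \eqref{restriction} and the value of $\mathbf C$ along the way.

\begin{define}
A sequence $\{f_n\}_{n\in\N}$ in the closed unit ball of $L^2(\Gamma^2)$ is called extremizing if
$\nm{Tf_n}_{L^6}\to\mathbf C$.
\end{define}

By a symmetry we mean a map $\Lambda=\lambda R_\theta L^t$, where $\lambda>0$, $R_\theta$ is the
rotation by $\theta$ about the third axis, and
\[L^t\xi=\Bigl(\frac{\xi_1+t\xi_3}{\sqrt{1-t^2}},\,\xi_2,\,\frac{\xi_3+t\xi_1}{\sqrt{1-t^2}}\Bigr),
\qquad -1<t<1.\]
It acts on functions by $\Lambda^*f=\lambda^{1/2}f\circ\Lambda$. The next statement contains the
precompactness theorem \cite[Theorems 1.3 and 8.2]{Qu} as well as its strengthening
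\cite[Theorem 1.4]{Qu}.

\begin{teo}[\cite{Qu}]\label{main}
Let $\{f_n\}_{n\in\N}$ be an extremizing sequence of nonnegative functions. There are symmetries
$\Lambda_n$ such that $\Lambda_n^*f_n$ converges in $L^2(\Gamma^2)$ to
$g(\xi)=\pi^{-1/2}e^{-\xi_3}$. In particular $\{\Lambda_n^*f_n\}_{n\in\N}$ is precompact.
\end{teo}

We deduce it from an inequality for a single function. Let
\[\Omega=\{a\in\R^3:a_3>(a_1^2+a_2^2)^{1/2}\},\qquad [a]=(a_3^2-a_1^2-a_2^2)^{1/2},\]
and for $a\in\Omega$ and $x\in\R^3$ consider the function on $\Gamma^2$ given by
\[g_{a,x}(\xi)=([a]/\pi)^{1/2}e^{-(a+ix)\cdot\xi}.\]
When $\nm{f}_{L^2}=1$ we write
\[\delta(f)=1-\mathbf C^{-6}\nm{Tf}_{L^6}^6,\qquad
M(f)=\sup_{a\in\Omega,\,x\in\R^3}\ab{\ip{f}{g_{a,x}}}^2.\]

\begin{teo}\label{overlap}
For every complex-valued $f\in L^2(\Gamma^2)$ of norm one and every integer $N\geq6$,
\[M(f)\geq1-\frac{3}{N-2}-N^4\delta(f).\]
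\end{teo}

The earlier proofs of Theorem \ref{main} that we know of begin by refining \eqref{restriction}.
Quilodr\'an \cite{Qu} derives a cap estimate from a dyadic bilinear bound and a sharpened form of
fractional integration. He moves a cap to unit scale to obtain a nonzero weak limit, and then
obtains strong convergence by the method of Fanelli, Vega and Visciglia \cite{FVV} or that of Christ
and Shao \cite{CS}. The classification of extremizers identifies the limit. Ramos \cite{Ra} treats
all dimensions through a profile decomposition that rests on the bilinear restriction theorems of
Wolff and Tao. The $L^p$ theory in \cite{NOST} and the global stability results for the cone in
\cite{GN} build on this $L^2$ theory. Our proof needs none of these steps. On the other hand, it
depends on algebraic features of the cone in $\R^3$, and it yields neither a cap estimate nor a
profile decomposition.

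The ingredients have the following sources. Hundertmark and Zharnitsky \cite{HZ} expressed
Strichartz norms for the Schr\"odinger equation through projections onto rotation invariant
functions; see also \cite{Ca}. Corollary \ref{deficit} is Foschi's computation \cite{Fo} put in that
form by means of the classical quadratic (spinor) parametrization of the cone. Lemmas \ref{laplace}
and \ref{wishart} are the usual formulas for Riesz and Wishart measures \cite{FK,GI}. Proposition
\ref{moments} is a case of the resolution of the identity by Gaussian coherent states (see
\cite[Section 3.2]{Ch}), or of the Paley--Wiener formula for weighted Bergman spaces on a tube
\cite[Chapter XIII]{FK}. The idea of comparing such identities for two values of $N$ comes from
proofs of quantum de Finetti theorems \cite{CKMR,Le}. We prove all these facts in the form in which
they are used. Our contribution is to combine them into a proof of Theorem \ref{main}.

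In the quadratic parametrization, Theorem \ref{overlap} becomes a stable version of Maxwell's
characterization of Gaussians by rotation invariance. Results of this kind have appeared recently in
quantum property testing, first under an energy bound \cite{Gi}, and then without one in the work of
Bri\"et, Castro-Silva, Walter and Witteveen \cite{BCWW} and of Yaghubi Rad et al.\ \cite{YR}. Once
Corollary \ref{deficit} is known, the last two papers offer another route to Theorem \ref{main},
with a better rate than ours. That route requires the spectral gap of Kac's walk, a gradient flow in
Hilbert space and the classification of the cases of exact invariance. The argument below avoids
all three.

\vspace{0.3cm}
{\bf Notation:} The dot is the Euclidean inner product, and
$\ip{f}{h}=\int f\bar h\,d\sigma$. We write $\nm{\cdot}_2$ for the $L^2$ norm, with respect to
$\sigma$ on the cone and to Lebesgue measure on a Euclidean space.

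\section{The idea of the proof and the plan of the paper}

In Section \ref{sec-symmetries} we parametrize the cone by a quadratic map on $\R^2$, under which
$\sigma$ corresponds to Lebesgue measure. The $N$th tensor power $f^{(N)}$ of $f$ is then a function
on $\R^N\times\R^N$, where $SO(N)$ acts.

In Section \ref{sec-operator} we derive one formula from Plancherel's theorem and use it twice. It
shows that $\delta(f)$ is the squared distance from $f^{(3)}$ to the $SO(3)$-invariant functions. It
also computes the $2N$th moment of $\ab{\ip{f}{g_{a,x}}}$ in terms of the invariant part of
$f^{(N)}$.

Since $SO(N)$ is generated by plane rotations, $f^{(N)}$ is almost invariant when $f^{(3)}$ is. This
is shown in Section \ref{sec-rotations}. For large $N$ and small $\delta(f)$ the ratio of two
consecutive moments is therefore close to $1$, and this ratio is a lower bound for $M(f)$. Both
theorems follow in Section \ref{sec-proof}. The last section records what the same argument gives
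for complex-valued functions.

\section{The quadratic parametrization and the symmetries}\label{sec-symmetries}

Define $q:\R^2\to\Gamma^2$ by
\[q(u,v)=\Bigl(\frac{u^2-v^2}{2},\,uv,\,\frac{u^2+v^2}{2}\Bigr).\]
If $(u,v)=\sqrt{2r}(\cos\alpha,\sin\alpha)$, then $q(u,v)=(r\cos2\alpha,r\sin2\alpha,r)$ and
$du\,dv=dr\,d\alpha$. In polar coordinates $d\sigma=dr\,d\theta$, and doubling the angle preserves
integrals over the circle. Hence
\begin{equation}\label{lift}
\int_{\Gamma^2}f\,d\sigma=\int_{\R^2}f(q(u,v))\,du\,dv.
\end{equation}

Under $q$, the map $R_\theta$ corresponds to the rotation of $\R^2$ by $\theta/2$, the map $L^t$ to
$(u,v)\mapsto(su,v/s)$ with $s=((1+t)/(1-t))^{1/4}$, and multiplication by $\lambda$ to
multiplication by $\lambda^{1/2}$. Thus, for $\Lambda=\lambda R_\theta L^t$, \eqref{lift} gives
$\int f\,d\sigma=\lambda\int f\circ\Lambda\,d\sigma$, and $\Lambda^*$ is unitary on $L^2(\Gamma^2)$.
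We also have $\Lambda\Omega=\Omega$, $[\Lambda\xi]=\lambda[\xi]$ and $\det\Lambda=\lambda^3$.

Given $a=(\rho\cos\theta,\rho\sin\theta,a_3)\in\Omega$, let
$\Lambda_a=[a]^{-1}R_\theta L^{-\rho/a_3}$. Direct substitution shows that
$a\cdot\Lambda_a\xi=\xi_3$ for all $\xi\in\R^3$. Consequently
\begin{equation}\label{normalize}
\Lambda_a^*g_{a,0}=g,\qquad\nm{g_{a,x}}_2=\nm{g}_2=1.
\end{equation}

\begin{lemma}\label{laplace}
For $a\in\Omega$ and every integer $k\geq2$,
\[\int_{\Gamma^2}e^{-a\cdot\xi}d\sigma(\xi)=\frac{2\pi}{[a]},\qquad
\int_\Omega e^{-a\cdot\xi}[\xi]^{k-3}d\xi=\frac{2\pi(k-2)!}{[a]^k}.\]
\end{lemma}

\begin{proof}
Replacing $\xi$ by $\Lambda_a\xi$ reduces both formulas to the case $a=(0,0,1)$. The first integral
is then $2\pi\int_0^\infty e^{-r}dr$, and the second is
\[2\pi\int_0^\infty e^{-\tau}\int_0^\tau(\tau^2-r^2)^{\frac{k-3}{2}}r\,dr\,d\tau
=\frac{2\pi}{k-1}\int_0^\infty e^{-\tau}\tau^{k-1}d\tau=2\pi(k-2)!.\qedhere\]
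\end{proof}

\section{The adjoint restriction operator and tensor powers}\label{sec-operator}

Let $N\geq3$. For $z=(u,v)\in\R^N\times\R^N$ put
\[f^{(N)}(z)=\prod_{j=1}^Nf(q(u_j,v_j)),\]
so that $\nm{f^{(N)}}_2=\nm{f}_2^N$ by \eqref{lift}, and put
\[Q(z)=\sum_{j=1}^Nq(u_j,v_j)
=\Bigl(\frac{\ab{u}^2-\ab{v}^2}{2},\,u\cdot v,\,\frac{\ab{u}^2+\ab{v}^2}{2}\Bigr).\]
We have $Q(z)\in\Omega$ whenever $u$ and $v$ are linearly independent, hence for almost every $z$.

Let $A\in SO(N)$ act by $Az=(Au,Av)$. Knowing $Q(z)$ is the same as knowing $\ab{u}$, $\ab{v}$ and
$u\cdot v$, and these determine the pair $(u,v)$ up to an orthogonal map. As $N\geq3$, some
reflection fixes both $u$ and $v$, so the map can be taken in $SO(N)$. Therefore \emph{the level
sets of $Q$ are the orbits of $SO(N)$}. With $dA$ the Haar probability measure, let
\[P\Phi(z)=\int_{SO(N)}\Phi(Az)\,dA.\]
This operator is a contraction on $L^1(\R^{2N})$, and on $L^2(\R^{2N})$ it is the orthogonal
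projection onto the invariant functions.

\begin{lemma}\label{wishart}
Let $c_N=(2\pi)^{N-1}/(N-2)!$. The image of Lebesgue measure under $Q$ is the measure
$c_N[\xi]^{N-3}d\xi$ on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{lift} and Lemma \ref{laplace}, for every $a\in\Omega$,
\[\int_{\R^{2N}}e^{-a\cdot Q(z)}dz=\Bigl(\frac{2\pi}{[a]}\Bigr)^N
=c_N\int_\Omega e^{-a\cdot\xi}[\xi]^{N-3}d\xi.\]
Two positive measures coincide if their Laplace transforms are finite and equal on a nonempty open
set.
\end{proof}

\begin{prop}\label{plancherel}
For $f\in L^1\cap L^2(\Gamma^2)$ and $N\geq3$ we have, as an identity in $[0,\infty]$,
\[\int_{\R^3}\ab{Tf}^{2N}dx=(2\pi)^3c_N\int_{\R^{2N}}\ab{Pf^{(N)}}^2[Q]^{N-3}dz.\]
\end{prop}

\begin{proof}
Take $f$ to be a Borel function, and set $Pf^{(N)}=0$ on the invariant null set where the average
does not converge absolutely. Then $Pf^{(N)}$ is integrable and constant on the level sets of $Q$.
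So $Pf^{(N)}=F\circ Q$ almost everywhere, for a function $F$ on $\Omega$, which is Borel because $Q$
has a continuous right inverse on $\Omega$ (take $u$ along $e_1$ and $v$ in the span of $e_1,e_2$).
Fubini's theorem, the invariance of $Q$ and Lemma \ref{wishart} give, in this order,
\[(Tf(x))^N=\int e^{ix\cdot Q}f^{(N)}dz=\int e^{ix\cdot Q}Pf^{(N)}dz
=c_N\int_\Omega e^{ix\cdot\xi}F(\xi)[\xi]^{N-3}d\xi.\]
By Plancherel's theorem,
\[\int_{\R^3}\ab{Tf}^{2N}dx=(2\pi)^3c_N^2\int_\Omega\ab{F(\xi)}^2[\xi]^{2N-6}d\xi,\]
and a second use of Lemma \ref{wishart} finishes the proof.
\end{proof}

For $N=3$ the weight $[Q]^{N-3}$ is absent.

\begin{cor}\label{deficit}
We have $\mathbf C^6=(2\pi)^5$, and if $\nm{f}_2=1$ then
\[\delta(f)=\nm{f^{(3)}-Pf^{(3)}}_2^2.\]
\end{cor}

\begin{proof}
Proposition \ref{plancherel} gives
$\nm{Tf}_{L^6}^6=(2\pi)^5\nm{Pf^{(3)}}_2^2\leq(2\pi)^5\nm{f}_2^6$, first on $L^1\cap L^2$ and then,
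by density, on $L^2$. Equality holds for $f=g$, since $g^{(3)}$ is a function of $Q$. This
identifies $\mathbf C$, and the formula for $\delta(f)$ follows from Pythagoras' theorem.
\end{proof}

For $N\geq5$ the weight can be removed by an integration in $a$. Define the moments
\[I_N(f)=\int_\Omega\int_{\R^3}\ab{\ip{f}{g_{a,x}}}^{2N}dx\,\frac{da}{[a]^6}.\]

\begin{prop}\label{moments}
For $f\in L^2(\Gamma^2)$ and $N\geq5$,
\[I_N(f)=\frac{(4\pi)^3\,\nm{Pf^{(N)}}_2^2}{(N-2)(N-3)(N-4)}.\]
\end{prop}

\begin{proof}
For $a\in\Omega$ the function $h(\xi)=e^{-a\cdot\xi}f(\xi)$ belongs to $L^1\cap L^2(\Gamma^2)$, and
\[\ip{f}{g_{a,x}}=([a]/\pi)^{1/2}Th(x),\qquad Ph^{(N)}=e^{-a\cdot Q}Pf^{(N)}.\]
Proposition \ref{plancherel} for $h$ and Tonelli's theorem give
\[I_N(f)=\frac{(2\pi)^3c_N}{\pi^N}\int_{\R^{2N}}\ab{Pf^{(N)}}^2[Q]^{N-3}
\Bigl(\int_\Omega e^{-2Q\cdot a}[a]^{N-6}da\Bigr)dz.\]
By Lemma \ref{laplace} with $k=N-3$, the inner integral equals $2\pi(N-5)!\,(2[Q])^{3-N}$. The
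powers of $[Q]$ cancel, and the remaining constant is $(4\pi)^3(N-5)!/(N-2)!$.
\end{proof}

\section{Using plane rotations}\label{sec-rotations}

\begin{lemma}\label{givens}
If $\nm{f}_2=1$ and $N\geq3$, then $\nm{Pf^{(N)}}_2^2\geq1-N^4\delta(f)$.
\end{lemma}

\begin{proof}
For $A\in SO(N)$ let $d(A)=\nm{f^{(N)}\circ A-f^{(N)}}_2$. Since the action preserves Lebesgue
measure, $d(AB)\leq d(A)+d(B)$.

Suppose that $A$ is a rotation in a coordinate plane. Choose three indices that include the two of
that plane. Then $A$ acts on these coordinates as some $A'\in SO(3)$ and fixes the others. The other
$N-3$ factors of $f^{(N)}$ have norm one and $Pf^{(3)}$ is invariant under $A'$, so Corollary
\ref{deficit} gives
\[d(A)=\nm{f^{(3)}\circ A'-f^{(3)}}_2\leq2\nm{f^{(3)}-Pf^{(3)}}_2=2\delta(f)^{1/2}.\]

An arbitrary $A\in SO(N)$ is a product of at most $N(N-1)/2$ rotations in coordinate planes. Indeed,
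$N-1$ of them suffice to bring the last column of $A$ to $e_N$, and one continues by induction. Thus
$d(A)\leq N^2\delta(f)^{1/2}$ for all $A$. Averaging in $A$,
\[1-\nm{Pf^{(N)}}_2^2=\nm{Pf^{(N)}-f^{(N)}}_2^2\leq\Bigl(\int_{SO(N)}d(A)\,dA\Bigr)^2
\leq N^4\delta(f).\qedhere\]
\end{proof}

\section{The proof of the convergence}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{overlap}]
By the definition of the moments, $I_N(f)\leq M(f)I_{N-1}(f)$. We evaluate both sides by Proposition
\ref{moments}, and then use $\nm{Pf^{(N-1)}}_2\leq1$ and Lemma \ref{givens}:
\[M(f)\geq\frac{N-5}{N-2}\nm{Pf^{(N)}}_2^2\geq1-\frac{3}{N-2}-N^4\delta(f).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{restriction} forces $\nm{f_n}_2\to1$. As the symmetries are unitary, we may assume
that $\nm{f_n}_2=1$, and then $\delta(f_n)\to0$. Letting first $n\to\infty$ and then $N\to\infty$ in
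Theorem \ref{overlap}, we find that $M(f_n)\to1$.

Because $f_n\geq0$, we have $\ab{\ip{f_n}{g_{a,x}}}\leq\ip{f_n}{g_{a,0}}\leq1$. So there are
$a_n\in\Omega$ with $\ip{f_n}{g_{a_n,0}}\to1$. With $\Lambda_n=\Lambda_{a_n}$, \eqref{normalize}
gives
\[\nm{\Lambda_n^*f_n-g}_2^2=\nm{f_n-g_{a_n,0}}_2^2=2-2\ip{f_n}{g_{a_n,0}}\to0.\qedhere\]
\end{proof}

\section{On complex-valued sequences and the rate of convergence}

Nonnegativity was used only in the last paragraph. Without it, one has to allow multiplication by
characters and by unimodular constants.

\begin{cor}
If $\nm{f}_2=1$, then
\[\inf\nm{\Lambda^*(c\,e^{ix\cdot\xi}f)-g}_2^2\leq14\,\delta(f)^{1/5},\]
where the infimum is over all symmetries $\Lambda$, all $x\in\R^3$ and all $c\in\mathbb C$ with
$\ab{c}=1$. If $f\geq0$, the bound holds with $x=0$ and $c=1$. In particular, every complex-valued
extremizing sequence converges to $g$ after such transformations.
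\end{cor}

\begin{proof}
We have $\ip{e^{ix\cdot\xi}f}{g_{a,0}}=\ip{f}{g_{a,x}}$. Taking $\Lambda=\Lambda_a$ and choosing $c$
so that $c\ip{f}{g_{a,x}}\geq0$, we see that the infimum is at most
$2-2M(f)^{1/2}\leq2(1-M(f))$. As above, $x=0$ and $c=1$ suffice when $f\geq0$.

It remains to show that $1-M(f)\leq7\eta$, where $\eta=\delta(f)^{1/5}$. This is trivial if
$\eta>1/6$. If $\eta=0$, let $N\to\infty$ in Theorem \ref{overlap}. Otherwise take
$N=\lfloor1/\eta\rfloor\geq6$. Then $N-2\geq1/\eta-3\geq1/(2\eta)$ and $N^4\delta(f)\leq\eta$, so
Theorem \ref{overlap} gives $1-M(f)\leq6\eta+\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCWW} J. Bri\"et, D. Castro-Silva, M. Walter and F. Witteveen,
\emph{Testing bosonic and fermionic Gaussian states with a constant number of copies},
preprint (2026), arXiv:2610.06794.

\bibitem{Ca} E. Carneiro, \emph{A sharp inequality for the Strichartz norm},
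Int. Math. Res. Not. (2009), no. 16, 3127--3145.

\bibitem{Ch} S. Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele, M. Walter and F. Witteveen,
\emph{Optimal tomography of bosonic and fermionic Gaussian states},
preprint (2026), arXiv:2607.11847.

\bibitem{CS} M. Christ and S. Shao, \emph{Existence of extremals for a Fourier restriction
inequality}, Anal. PDE \textbf{5} (2012), 261--312.

\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison and R. Renner,
\emph{One-and-a-half quantum de Finetti theorems}, Comm. Math. Phys. \textbf{273} (2007), 473--498.

\bibitem{FVV} L. Fanelli, L. Vega and N. Visciglia, \emph{On the existence of maximizers for a
family of restriction theorems}, Bull. London Math. Soc. \textbf{43} (2011), 811--817.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones},
Oxford University Press, 1994.

\bibitem{Fo} D. Foschi, \emph{Maximizers for the Strichartz inequality},
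J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{Gi} F. Girardi, F. Witteveen, F. A. Mele, L. Bittel, S. F. E. Oliviero, D. Gross and
M. Walter, \emph{Is it Gaussian? Testing bosonic quantum states},
preprint (2025), arXiv:2510.07305.

\bibitem{GN} F. Gon\c{c}alves and G. Negro, \emph{Local maximizers of adjoint Fourier restriction
estimates for the cone, paraboloid and sphere}, arXiv:2003.11955.

\bibitem{GI} P. Graczyk and H. Ishi, \emph{Riesz measures and Wishart laws associated to quadratic
maps}, arXiv:1107.0147.

\bibitem{HZ} D. Hundertmark and V. Zharnitsky, \emph{On sharp Strichartz inequalities in low
dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{Le} A. Leverrier, \emph{$SU(p,q)$ coherent states and a Gaussian de Finetti theorem},
arXiv:1612.05080.

\bibitem{NOST} G. Negro, D. Oliveira e Silva, B. Stovall and J. Tautges,
\emph{Exponentials rarely maximize Fourier extension inequalities for cones}, arXiv:2302.00356.

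\bibitem{Qu} R. Quilodr\'an, \emph{On extremizing sequences for the adjoint restriction inequality
on the cone}, J. London Math. Soc. (2) \textbf{87} (2013), 223--246; arXiv:1108.6081.

\bibitem{Ra} J. Ramos, \emph{A refinement of the Strichartz inequality for the wave equation with
applications}, Adv. Math. \textbf{230} (2012), 649--698.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and
decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{YR} M. Yaghubi Rad, R. Puig, S. Hassanandani, L. Coffman, J. Eisert, C. Bravo-Prieto and
A. A. Mele, \emph{Testing quantum Gaussianity with constant sample complexity},
preprint (2026), arXiv:2609.40270.

\end{thebibliography}
\end{document}
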